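\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Set membership with two classical bit probes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many bits are needed to store a set of at most $n$ elements from a universe of size $m$, if membership must be decided with two adaptive bit probes. Dhamapurkar, Pawar and Radhakrishnan showed that, for $n\geq 4$, it is enough to use $O(m^{1-1/(n-1)})$ bits when $3$ divides $n$, $O(m^{1-1/n})$ bits otherwise, and $O(m^{6/7})$ bits when $n=8,9$. Most of their proof is a case analysis for orienting the edges of a graph of high girth. We obtain the same bounds with a short argument. In a bipartite graph, either the edges can be oriented by looking only at their colors, or the stored set touches so few vertices that each component they induce has at most one cycle.
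\end{abstract}

\section{Introduction}

A scheme for the static set membership problem~\cite{BMRV} encodes every set $S\subseteq[m]=\{1,\ldots,m\}$ with $|S|\leq n$ as a string of bits. Given $x\in[m]$, a deterministic algorithm must decide whether $x\in S$ by reading at most $t$ of these bits; it may choose each location after seeing the bits already read. We write $s_A(m,n,t)$ for the least string length for which this is possible. The characteristic vector of $S$ shows that $s_A(m,n,t)\leq m$ for all $t\geq1$.

For $t=2$, Alon and Feige~\cite{AF} used graphs of high girth and Hall's theorem to obtain space $o(m)$ whenever $n=o(\log m)$. Garg and Radhakrishnan~\cite{GR} replaced the matching argument by an analysis of a 2-SAT formula and proved, for $n\geq4$, that
\[
\Omega\bigl(m^{1-1/\lfloor n/4\rfloor}\bigr)\leq s_A(m,n,2)\leq O\bigl(m^{1-1/(4n+1)}\bigr).
\]
Dhamapurkar, Pawar and Radhakrishnan then improved the upper bound as follows.

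\begin{theorem}[{\cite[Result 1]{DPR}}]\label{thm:main}
For $n\geq4$,
\[
s_A(m,n,2)=
\begin{cases}
O(m^{1-1/(n-1)}) & \text{if } n\equiv0\pmod 3;\\
O(m^{1-1/n}) & \text{if } n\equiv1,2\pmod 3;\\
O(m^{6/7}) & \text{if } n=8,9.
\end{cases}
\]
\end{theorem}

We give a simpler proof of this theorem. The schemes remain explicit, and the constant in each $O(\cdot)$ can be taken to be $10$, for all $m$ and $n$. (The quantum bounds in~\cite{DPR} are separate results and are not treated here; see~\cite{DGPR} for stronger quantum schemes.)

The difficulty in Theorem~\ref{thm:main} lies in finding a \emph{safe orientation} of a graph whose edges are colored GREEN and RED. The only earlier proof we know, which we describe from the arXiv version of~\cite{DPR}, is an induction driven by a color-constrained breadth first search. It analyzes the edges that block the search, cycles dominated by GREEN edges, chords, and the color patterns along three paths. Its authors remark that a simple proof ought to exist. Their lemma also allows non-bipartite graphs, but, as they point out, the theorem needs only bipartite ones. For these we give a direct proof with two cases (Lemma~\ref{lm:safe}).

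The query scheme, the reduction to safe orientations and the use of the graphs of Lazebnik, Ustimenko and Woldar~\cite{LUW} and Benson~\cite{Benson} all come from~\cite{DPR}. The existence of these graphs is the only result we quote without proof. We also use two standard observations, both of which appear in some form in~\cite{DPR}. First, two independent cycles in a graph of girth $g$ together have at least $3g/2$ edges. Second, a connected graph with at most one cycle can be oriented with all in-degrees at most one, as in cuckoo hashing~\cite{PR}. The new step is to use the bipartition to reduce the whole problem to these two observations, by counting the \emph{vertices} that GREEN edges touch.

\section{Classical two-probe adaptive schemes}

This section proves Theorem~\ref{thm:main}. We describe the scheme, state the space bound it gives, and derive the theorem from that bound. We then show how a set is stored. All graphs are finite and simple.

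\begin{definition}[$(G,K)$-scheme~\cite{DPR}]
Let $G=(V,E)$ have $N$ vertices and $M$ edges, and let $K$ be an integer with $MK\geq m$.
\begin{description}
\item[Elements:] Each element of $[m]$ is given a distinct name $(e,i)\in E\times[K]$.
\item[Edge array:] For each edge $e$, a bit $A[e]$ selects one of the two ends of $e$, called its head $h(e)$. Thus $A$ encodes an orientation of $G$.
\item[Vertex array:] There is a bit $B[v,i]$ for each $v\in V$ and $i\in[K]$.
\item[Query:] On input $(e,i)$, probe $A[e]$ to learn $h(e)$, and answer Yes iff $B[h(e),i]=1$.
\item[Space:] The two arrays occupy $M+NK$ bits.
\end{description}
\end{definition}

\begin{lemma}\label{lm:scheme}
If a bipartite graph has $N$ vertices, $M\geq1$ edges and girth at least $g$, and $n\leq 3g/4$, then $s_A(m,n,2)\leq M+N\lceil m/M\rceil$.
\end{lemma}

We postpone the proof and first work out the consequences.

\begin{corollary}\label{cor:space}
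Let $n\leq3g/4$ and $d\geq1$. Suppose that for each $q\in\{2,4,8,\ldots\}$ there is a bipartite graph with girth at least $g$, minimum degree at least $q$ and at most $3q^{d+1}$ edges. Then $s_A(m,n,2)\leq10\,m^{1-1/(d+2)}$.
\end{corollary}

\begin{proof}
Put $x=m^{1/(d+2)}$. If $x<2$, the characteristic vector uses $m\leq2m/x$ bits. Otherwise, take the graph for the power of two $q$ with $x/2<q\leq x$. It has $M\leq3x^{d+1}=3m/x$ edges and $N\leq2M/q\leq M$ vertices. By Lemma~\ref{lm:scheme},
\[
s_A(m,n,2)\leq M+N+Nm/M\leq 2M+2m/q\leq10m/x.\qedhere
\]
\end{proof}

Theorem~\ref{thm:main} is obtained by applying the corollary to each row of the following table, in which $r\geq2$. Appendix~\ref{app:graphs} states the published constructions and checks their parameters.

\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$n$ & $g$ & $d$ & Graphs & Exponent $1-1/(d+2)$\\
\hline
$3r-2$ & $4r-2$ & $3r-4$ & \cite{LUW} & $1-1/n$\\
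$3r-1$ & $4r$ & $3r-3$ & \cite{LUW} & $1-1/n$\\
$3r$ & $4r$ & $3r-3$ & \cite{LUW} & $1-1/(n-1)$\\
$n\leq9$ & $12$ & $5$ & \cite{Benson} & $6/7$\\
\hline
\end{tabular}
\end{center}

It remains to store a given set, for which we need the following notion.

\begin{definition}[Safe orientation~\cite{DPR}]
Let each edge of a graph be colored GREEN or RED. An orientation is \emph{safe} if no GREEN edge has the same head as another edge.
\end{definition}

\begin{proof}[Proof of Lemma~\ref{lm:scheme}]
Use the $(G,K)$-scheme for the given graph, with $K=\lceil m/M\rceil$. Let $|S|\leq n$. Color an edge $e$ GREEN if some $(e,i)$ belongs to $S$, and RED otherwise. At most $n$ edges are GREEN, so Lemma~\ref{lm:safe} below provides a safe orientation; record it in $A$. Set $B[h(e),i]=1$ for every $(e,i)\in S$, and set the other bits of $B$ to $0$.

Every element of $S$ is then accepted. Conversely, if $(f,i)$ is accepted, then $h(f)=h(e)$ for some $(e,i)\in S$. Since $e$ is GREEN, safety gives $f=e$, so $(f,i)\in S$.
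\end{proof}

\begin{lemma}\label{lm:safe}
Let $G$ be a bipartite graph of girth at least $g$ with at most $n\leq3g/4$ GREEN edges. Then $G$ has a safe orientation.
\end{lemma}

\begin{proof}
Let $L$ and $R$ be the two sides of $G$.

\smallskip
\noindent\emph{Case 1: On one side, say $L$, no vertex meets two GREEN edges.}
Direct the GREEN edges towards $L$ and the RED edges towards $R$. A vertex of $L$ receives at most one edge, and a vertex of $R$ receives no GREEN edge. So the orientation is safe.

\smallskip
\noindent\emph{Case 2: Each side has a vertex that meets two GREEN edges.}
The GREEN edges then touch at most $n-1$ vertices on each side, so the set $W$ of all their ends has $|W|\leq2n-2$. Let $G[W]$ be the subgraph induced by $W$, including its RED edges.

We claim that each component of $G[W]$ consists of a spanning tree and at most one extra edge. If not, take a spanning tree of an offending component and two extra edges, which is at most $|W|+1\leq2n-1$ edges in all. The two extra edges close distinct cycles with the tree; call their edge sets $C_1$ and $C_2$. The symmetric difference $C_1\triangle C_2$ is non-empty and has all degrees even, so it also contains a cycle. No edge lies in more than two of these three sets. Hence
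\[
3g\leq|C_1|+|C_2|+|C_1\triangle C_2|\leq2(2n-1)<4n,
\]
contrary to $n\leq3g/4$. This proves the claim.

In each component of $G[W]$, root the tree at an end of the extra edge, or anywhere if there is none. Direct the tree edges away from the root and the extra edge into the root. Every remaining edge of $G$ has an end outside $W$; direct it towards such an end. Now a vertex in $W$ receives at most one edge, and a vertex outside $W$ meets no GREEN edge. So the orientation is safe.
\end{proof}

\appendix
\section{Explicit graphs of high girth}\label{app:graphs}

The table uses the following two constructions, each valid for every prime power $q$.

\begin{itemize}
\item Lazebnik, Ustimenko and Woldar~\cite[Theorem 3.2]{LUW} construct, for every odd $k\geq1$, a $q$-regular bipartite graph with girth at least $k+5$ and at most $2q^d$ vertices, where
\[
d=k-\lfloor(k+2)/4\rfloor+1.
\]
This graph has at most $q^{d+1}$ edges. For $r\geq2$, taking $k=4r-7$ gives $g=4r-2$ and $d=3r-4$, while taking $k=4r-5$ gives $g=4r$ and $d=3r-3$.

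\item Benson~\cite[Theorem 2]{Benson} constructs a $(q+1)$-regular bipartite graph of girth $12$ with $1+q+\cdots+q^5$ vertices on each side. It has at most $(3q/2)(2q^5)=3q^6$ edges, which gives $g=12$ and $d=5$.
\end{itemize}

Both families are described by explicit equations over $\mathbb{F}_q$. Since Corollary~\ref{cor:space} uses $q^{d+2}\leq m$, the required graph can be built in time polynomial in $m$. The proof of Lemma~\ref{lm:safe} then computes the representation of any given set in polynomial time.

\end{document}
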